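\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\partial}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Non-degenerate potentials for $A_m$-local systems]{Non-degenerate potentials for moduli spaces of $A_m$-local systems on surfaces}
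\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_{\TT,m}$ be the Fock--Goncharov quiver of a triangulation $\TT$ of a closed surface with $d$ punctures, where $\TT$ has no loops and no vertices of valence less than three. For every $m\geq2$ we classify all generic potentials on $Q_{\TT,m}$ up to right-equivalence. The classes correspond to $d$-tuples of formal plane curves with $m+1$ smooth branches, modulo an explicit group of logarithmic symplectomorphisms.

We deduce that a potential is non-degenerate if and only if the branches of each curve have distinct tangents. Non-degenerate potentials have finite-dimensional Jacobian algebras, and their classes form a space of dimension $d\binom m2+m$, for which we give a unique normal form. Abrikosov obtained the dimension $d+2$ for strongly generic potentials with $m=2$, and expected finite-dimensionality in every rank.
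\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Motivation.}
The cluster coordinates of Fock and Goncharov \cite{FG} on the space of framed $PGL_{m+1}$-local systems on a punctured surface are encoded by quivers $Q_{\TT,m}$, one for each ideal triangulation $\TT$. To obtain a $3d$ Calabi--Yau category from such a quiver one must choose a potential, and only its right-equivalence class matters. The potentials that are compatible with the whole cluster structure are the \emph{non-degenerate} ones, for which no sequence of mutations produces a $2$-cycle \cite{DWZ}. One would therefore like to list the right-equivalence classes and to know which of them are non-degenerate.

For $m=1$, Labardini-Fragoso constructed non-degenerate potentials \cite{LF}, and Ladkani showed that their Jacobian algebras are finite-dimensional \cite{La}. Gei\ss, Labardini-Fragoso and Schr\"oer proved that they are unique up to right-equivalence and a scalar if there are at least three punctures, or five on the sphere \cite{GLS}.

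The closest earlier work is that of Abrikosov \cite{A}. He classified the primitive parts of potentials for all $m$. For $m=2$ he proved that strongly generic potentials form a space of dimension $d+2$, fibred in affine lines over their primitive parts, and he expected finite-dimensionality for every $m$. In positive genus, Smith \cite{S} later embedded some of the associated categories in Fukaya categories. The potentials arising there contain undetermined non-primitive terms, and Smith points out that for $m>2$ there is no description of such terms up to equivalence. We know of no later progress on this question. Hua and Zhou \cite{HZ2} have shown that a potential on any quiver is finitely determined exactly when its deformation space is finite-dimensional, but this leaves open the computation of that space.

In this paper we answer both questions for all $m\geq2$.

\subsection{Spaces of potentials modulo right-equivalences.}\label{results}
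Let $\kk$ be a field of characteristic zero and let $m\geq2$. Let $\SSS$ be a closed connected oriented surface of genus $g$ with $d$ punctures, and let $\SSS^\circ$ be the complement of the punctures. As in \cite{A}, we fix a triangulation $\TT$ in which no edge is a loop and every puncture $p$ has valence $\val(p)\geq3$. It exists if $d\geq3$ and $g>0$, or $d\geq4$ and $g=0$. The remaining surfaces are not treated here.

The quiver $Q=Q_{\TT,m}$, recalled in Section \ref{paths}, cuts $\SSS$ into black triangles, white triangles, white squares, and one disc around each puncture. We call the boundary cycles of the first three kinds \emph{faces}. Each puncture $p$ is surrounded by concentric \emph{row cycles} $L_p^{(1)},\dots,L_p^{(m)}$. The faces and the row cycles are exactly the chordless cycles \cite[Proposition 4.2]{A}. Put
\[
W_0=\sum_{\text{black faces}}C-\sum_{\text{white faces}}C .
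\]

We call a potential \emph{admissible} if every face has a nonzero coefficient. This includes the generic potentials of \cite{A}, in which all chordless cycles occur. After rescaling arrows, an admissible potential $W$ is \emph{normalized}: its face coefficients are those of $W_0$. Its \emph{slopes} at $p$ are then
\[
\lambda_{p,i}=\sum_{k=1}^{i}\bigl(\text{coefficient of }L_p^{(k)}\text{ in }W\bigr),\qquad 0\leq i\leq m .
\]
They are well defined up to a common nonzero factor for each $p$. We call $W$ \emph{strongly generic} if it is admissible and $\lambda_{p,0},\dots,\lambda_{p,m}$ are pairwise distinct for every $p$. For $m=2$ this is \cite[Definition 5.2]{A}. The sign $(-1)^{\val(p)}$ appears there because white faces are normalized to $+1$.

Let $\xx=(x_{p,i})_{1\leq i\leq m}$ be a collection of series in $t\kk[[t]]$, and set $x_{p,0}=0$. Let $I$ be the operator $t^n\mapsto t^n/n$. The \emph{standard potential} of $\xx$ is
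\[
W_\xx=W_0+\sum_p\sum_{k=1}^m I(x_{p,k}-x_{p,k-1})\big|_{t=L_p^{(k)}} .
\]
Its slopes are $x'_{p,i}(0)$. We write $\Def(W)$ for the deformation space of a potential $W$, and call $W$ \emph{Jacobi-finite} if its Jacobian algebra is finite-dimensional (see Section \ref{QP}). Fix a puncture $p_0$.

\begin{theorem}\label{main}
\begin{enumerate}[label=(\alph*)]
\item For a potential $W$ on $Q_{\TT,m}$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $W$ is non-degenerate;
\item $W$ is strongly generic;
\item $W$ is Jacobi-finite and $\dim\Def(W)=d\binom m2+m$.
\end{enumerate}
\item Such a potential is right-equivalent to exactly one standard potential $W_\xx$ in which all $x_{p,i}$ are polynomials, with
\[
\deg x_{p_0,i}\leq i,\qquad\text{and}\qquad x_{p,1}=t,\quad \deg x_{p,i}\leq i-1\quad(p\neq p_0,\ i\geq2).
\]
Hence the right-equivalence classes of non-degenerate potentials are the $\kk$-points of
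\[
\mathbb G_m\times (M_{0,m+2})^d\times\mathbb A^{d\binom{m-1}2+m-1},
\]
a variety of dimension $d\binom m2+m$. The first two factors record the primitive part.
\end{enumerate}
\end{theorem}

Here $\mathbb G_m$ is the multiplicative group, and $M_{0,m+2}$ parametrizes the configurations $(\infty,\lambda_{p,0},\dots,\lambda_{p,m})$ on the projective line. For $m=2$, part (b) recovers \cite[Theorem 1.3]{A}, while part (a) appears to be new even then. Mutation is a bijection on classes of non-degenerate potentials, so the same variety classifies them on every quiver in the mutation class.

Theorem \ref{main} is derived from a classification that needs no condition on the slopes. View $\xx$ as giving, for each $p$, a curve in the formal $(t,x)$-plane with labelled branches $x=x_{p,i}(t)$. Consider the automorphisms
\[
\sigma:(t,x)\mapsto(tu,xv),\qquad u,v\in\kk[[t,x]]^\times,
\]
that preserve the form $dx\wedge dt/t$. Taking the residue along $t=0$ gives $v(0,x)=1$. Therefore $\kappa(\sigma)=u(0,x)$ is a homomorphism to $\kk[[x]]^\times$. The group
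\[
\HH=\Bigl\{(\sigma_p)_p\ :\ \prod_p\kappa(\sigma_p)=1\Bigr\}
\]
acts on the collections $\xx$ by moving the branches.

\begin{theorem}\label{class}
Every admissible potential on $Q_{\TT,m}$ is right-equivalent to a standard one. Two standard potentials $W_\xx$ and $W_{\xx'}$ are right-equivalent if and only if $\xx$ and $\xx'$ lie in the same orbit of $\HH$.
\end{theorem}

\begin{theorem}\label{def}
Let $\delta_p=\sum_{0\leq i<j\leq m}\operatorname{ord}_t(x_{p,j}-x_{p,i})\in\mathbb N\cup\{\infty\}$. Then
\[
\dim\Def(W_\xx)=m+\sum_p(\delta_p-m),
\]
and $W_\xx$ is Jacobi-finite if and only if all $\delta_p$ are finite.
\end{theorem}

\subsection{Methods and their sources.}
Section \ref{paths} contains estimates for paths in $Q$, and Section \ref{QP} proves two results on non-degeneracy for arbitrary quivers. The reduction to standard form is in Section \ref{reduction}. The main step is Section \ref{invariants}, which determines the tangent space to a right-equivalence class by means of an explicit trace. Section \ref{final} draws the consequences.

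Removing unwanted cycles by an infinite product of automorphisms is the method of \cite{GLS,A}, and our trace plays the role of the functional $\Theta$ of \cite{A}. Reading the potentials on the rows as a curve in a Cartan subalgebra goes back to Cachazo, Katz and Vafa \cite{CKV}; see also \cite{Sz,Z}. The local contribution to Theorem \ref{def} was suggested by the computation of Etingof, Latour and Rains for central extensions of preprojective algebras \cite{ELR}. Counting arrows in perfect matchings is a standard device for dimer models. We pass from tangent spaces to orbits by Moser's method, which Hua and Zhou applied to potentials in \cite{HZ1}. Proposition \ref{criterion} is modelled on the theorem of \cite{DWZ} that rigid potentials are non-degenerate.

\section{Paths in the quivers $Q_{\TT,m}$.}\label{paths}

\subsection{Triangles and patches.}
Paths are read from left to right. If a cycle $C$ passes once through an arrow $a$, then $\dd_aC$ is the complementary path. Two paths are \emph{parallel} if they have the same source and the same target. The word ``contractible'' always refers to $\SSS^\circ$.

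Choose a triangle $\Delta$ of $\TT$ and a corner $p$. Label the lattice points of $\Delta$ by $(k,j)$ with $0\leq j\leq k\leq m+1$, so that $p=(0,0)$. Let $\bar\Delta$ be the quiver of all steps
\[
X:(k,j)\to(k,j+1),\qquad Y:(k,j)\to(k-1,j-1),\qquad Z:(k,j)\to(k+1,j).
\]
Here $X$ runs clockwise about $p$. We call $Y$ \emph{inward} and $Z$ \emph{outward}. The sides $j=0$, $j=k$ and $k=m+1$ are the \emph{entry side}, the \emph{exit side} and the \emph{base}. Changing the corner permutes the three letters cyclically.

The part of $Q$ in $\Delta$ is obtained from $\bar\Delta$ by deleting the corners and the \emph{boundary steps}, that is, the steps along the sides. Black triangles read $XZY$ and white triangles read $XYZ$. A white triangle with exactly one boundary step leaves a \emph{half-square}, and two half-squares form a square across an edge of $\TT$. The quiver $Q$ has no loops, $2$-cycles or multiple arrows.

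The points with first coordinate $k$ in the triangles at $p$ form \emph{row $k$} of $p$. For $1\leq k\leq m$ it carries the cycle $L_p^{(k)}$. \emph{Strip $k$} lies between rows $k$ and $k+1$, and each face inside a strip has exactly one inward arrow. Every arrow lies in a row of exactly one puncture. If it lies in row $k$, then its black face is in strip $k$. Its white face is in strip $k-1$ if $k>1$, and it has no white face if $k=1$.

The \emph{patch} $Q_p$ is the full subquiver on rows $1,\dots,m$ of $p$. It lies in the open star of $p$, which is a disc. For $p\neq q$ we shall use three facts without further comment:
\begin{itemize}
\item a closed walk in $Q_p\cap Q_q$ stays in the open star of an edge, so it is contractible;
\item no arrow in row $1$ of $q$ lies in $Q_p$;
\item $Q_p$ does not contain all vertices of any $L_q^{(k)}$.
\end{itemize}

An \emph{edge vertex} is a vertex of $Q$ on an edge of $\TT$. A \emph{visit} is a path between edge vertices that has no edge vertex in its interior. A path in $\bar\Delta$ between edge vertices is \emph{returning} if its ends are on the same side. Otherwise we use the corner common to the two sides. The path is then \emph{clockwise} if it goes from the entry side to the exit side, and \emph{counterclockwise} in the opposite case.

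\subsection{A weight function.}
Weights of paths are sums of weights of arrows. The weights below may be negative.

\begin{lemma}\label{weight}
There is a weight $w:Q_1\to\frac1{12}\ZZ$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Faces have weight $1$, and $L_p^{(k)}$ has weight $w_p=(m+1)\val(p)/6>1$.
\item Among the cycles with no counterclockwise visit, only finitely many have weight below a given bound, and those of weight at most $1$ are faces.
\end{enumerate}
\end{lemma}

\begin{proof}
In each triangle put $h=0$ at the interior points, and $h(k,0)=-h(k,k)=(2k-m-1)/12$ on the sides. This rule is consistent with a change of corner. Give an arrow $v\to v'$ the weight $\frac13+h(v')-h(v)$. Consider a visit with $\alpha,\beta,\gamma$ letters $X,Y,Z$. Its weight is
\[
\frac{m+1}6+\frac{\beta+\gamma}2\quad\text{if it is clockwise about }p,\qquad
\frac{\alpha+\beta}2\quad\text{if it returns to the base.}
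\]
In particular half-squares have weight $\frac12$, and (a) follows. Every such visit has weight at least $\frac12$, and only finitely many have weight below a given bound. A cycle without edge vertices has weight one third of its length. This proves the finiteness in (b).

A cycle of weight at most $1$ as in (b) has at most two visits. These must be returning. Indeed, two triangles share at most one edge, and of two opposite crossings of one triangle one is counterclockwise. The formulas now show that the cycle is a triangular face or a square.
\end{proof}

\subsection{Counting inward arrows.}
Lift $\TT$ and $Q$ to the universal cover of $\SSS^\circ$. The dual graph of the lifted triangulation is a tree. If $\eta$ is an end of this tree, each triangle has one side facing $\eta$. Let $N_\eta(P)$ be the number of arrows of a lifted path $P$ that point along the direction of that side of their triangle.

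Every face has $N_\eta=1$. The cover is simply connected, so $N_\eta=w$ on closed paths, and $N_\eta(P)-N_{\eta'}(P)$ depends only on the endpoints of $P$.

\begin{lemma}\label{count}
Let $P$ go from $(k,j)$ to $(k',j')$ in a lifted triangle $\Delta$, possibly leaving $\Delta$ on the way.
If $\eta$ lies beyond the exit side, then $N_\eta(P)\geq\max(k-k',\,j-j')$.
If $\eta$ lies beyond the entry side, then $N_\eta(P)\geq\max(k'-k,\,(k'-j')-(k-j))$.

In particular, a counterclockwise crossing from $(k,k)$ to $(k',0)$ has $N_\eta\geq k$ in the first case and $N_\eta\geq k'$ in the second.
\end{lemma}

\begin{proof}
We have $N_\eta\geq N_\eta-N_{\eta'}$, and the right side can be computed on a path inside $\Delta$. There, ends beyond the base, the exit side and the entry side count the letters $X$, $Y$ and $Z$ respectively.
\end{proof}

For a closed walk $C$ in the star of $p$, let $r(C)$ be its clockwise winding number about $p$ and $N(C)$ its number of inward arrows. For a cycle in $Q_p$ we have
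\begin{equation}\label{wN}
w(C)=N(C)+w_p\,r(C),
\end{equation}
because this holds for the faces and for $L_p^{(1)}$.

\begin{lemma}\label{estimates}
Let $a$ be an arrow in row $k$ of $p$, let $B$ be its black face, and let $P$ be parallel to $a$.
\begin{enumerate}[label=(\alph*)]
\item Contractible cycles have positive integer weight, and finitely many have a given weight.
\item A cycle in $Q_p$ has $N\geq-3r$, and finitely many such cycles have $N+r$ below a given bound.
\item If $k=m$, $P\subset Q_p$ and $C=P\,\dd_aB$ has $r(C)<0$, then $N(C)+r(C)\geq m+1$.
\item Suppose $P\not\subset Q_p$. Let $C=P\,\dd_aL_p^{(k)}\,(L_p^{(k)})^n$ with $n\geq0$, or let $k=1$ and $C=P\,\dd_aB$. If $C$ is contractible, then $w(C)\geq m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every arrow is counted by some $N_\eta$. So $w(C)$ is a positive integer, and a closed lift of $C$ has at most $3w(C)$ arrows in each triangle. Suppose the lift meets two edges separated by $n$ triangles, and take $\eta$ beyond one of these edges. Each of the $n$ triangles is crossed in both directions, hence once counterclockwise. Cutting the outgoing and returning paths at the first arrivals on successive edges makes these crossings disjoint. Lemma \ref{count} gives $w(C)\geq n$. Thus the length of $C$ is bounded in terms of $w(C)$.

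For the other parts, number the triangles $\Delta_n$, $n\in\ZZ$, around a lift of $p$ clockwise. Let $\eta_\pm$ be the ends of this fan at $n\to\pm\infty$. On the fan, $N_{\eta_+}$ counts inward arrows. We claim that
\begin{equation}\label{fan}
N_{\eta_+}\geq m+n\quad\text{on any path from the base of $\Delta_0$ to the entry side of $\Delta_{-n}$, $n\geq1$.}
\end{equation}
Indeed, suppose the path first reaches the entry side of $\Delta_0$ in row $k'$. By Lemma \ref{count} this costs at least $m+1-k'$. Crossing $\Delta_{-1}$ then costs at least $k'$, and each further crossing costs at least $1$. In the same way, $N_{\eta_-}\geq m+1$ on any path from the exit side of $\Delta_1$ to the base of $\Delta_0$.

(b) If $r<0$, a lift starting at an edge vertex crosses $|r|\val(p)$ triangles counterclockwise. Hence $N\geq-3r$, and a bound on $N+r$ bounds both $N$ and $|r|$. There are $N$ outward arrows, so the number of row arrows is bounded too.

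(c) Start $C$ at its vertex in row $m+1$. Then \eqref{fan} applies with $n=|r|\val(p)-1$, and gives $N\geq m+3|r|-1\geq m+1+|r|$.

(d) The closed lift of $C$ meets the base of a triangle of the fan, say $\Delta_0$. In the second case, $P$ needs $m$ inward arrows to return from there to row $1$, and $\dd_aB$ has one more. In the first case the lift meets three consecutive edges of the fan, and one of them is not a side of $\Delta_0$. So \eqref{fan} or its mirror version applies.
\end{proof}

\section{Quivers with potential.}\label{QP}

\subsection{Definitions.}
In this section $Q$ is any finite quiver without loops. Let $\VV$ be the space of \emph{potentials}, that is, of formal linear combinations of cycles up to rotation. Two potentials are \emph{right-equivalent} if they are related by an automorphism of the completed path algebra that fixes the vertices. The Jacobian algebra $J(W)$ is the quotient by the closed ideal generated by the cyclic derivatives $\dd_aW$.

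If $P$ is parallel to $a$, the derivation $P\dd_a$ sends $W$ to $P\,\dd_aW$. Let $\fg$ be the space of formal linear combinations of these derivations. An element of $\fg$ is \emph{unitriangular} if it involves only paths $P$ of length at least $2$. Exponentials of such elements are the unitriangular automorphisms. They preserve the coefficients of chordless cycles \cite[Lemma 3.7]{A}.

The spaces $\VV$ and $\fg$ are linearly compact, so continuous linear maps between such spaces have closed images. The \emph{deformation space} is $\Def(W)=\VV/\fg W$. The exchange matrix of $Q$ has entries $b_{ij}=\#(i\to j)-\#(j\to i)$.

We use two facts from \cite[Sections 4--6]{DWZ}. Passing to the reduced part preserves $J$, $\Def$ and the exchange matrix, and it leaves no $2$-cycles if the quadratic part has maximal rank. Mutation at a vertex that is not on a $2$-cycle preserves $\Def$ and Jacobi-finiteness, and mutates the exchange matrix.

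\subsection{A criterion for non-degeneracy.}

\begin{lemma}\label{semi}
Let $W_s$ be a potential over $R=\kk[[s]]$ whose value $W$ at $s=0$ is Jacobi-finite. Then $W_s$ is Jacobi-finite over $\kk((s))$, and $\dim\Def(W_s)\leq\dim\Def(W)$.

The inequality is strict if there is a representation of $Q$ by matrices over $sR$ that satisfies the relations $\dd_aW_s$ and on which arbitrarily long cycles have nonzero trace.
\end{lemma}

\begin{proof}
Truncate the Jacobian algebra and the deformation space over $R$ by killing paths of length at least $n$. The results are finitely generated $R$-modules, whose ranks are at most the dimensions of their special fibres. Letting $n\to\infty$ gives the first assertion.

If equality holds, the truncated deformation spaces $D_n$ are free of the same rank for all $n\geq n_0$. The surjections $D_{n+1}\to D_n$ are then isomorphisms, so a cycle of length at least $n_0$ vanishes in every $D_n$. The trace of the representation induces maps $D_n\to R/s^n$. Hence it vanishes on all such cycles.
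\end{proof}

\begin{proposition}\label{criterion}
Let $Q$ have no $2$-cycles. Suppose that $\dim\Def\geq n$ for all Jacobi-finite potentials on $Q$ over all extension fields of $\kk$. Then a Jacobi-finite potential $W$ with $\dim\Def(W)=n$ is non-degenerate.
\end{proposition}

\begin{proof}
Call an exchange matrix \emph{good} if the bound holds for all Jacobi-finite quivers with potential having this matrix, over all extension fields, with $2$-cycles allowed. It is enough to test this on the quiver without $2$-cycles. Indeed, we can add $s$ times a quadratic potential of maximal rank, apply Lemma \ref{semi}, and reduce. So the matrix of $Q$ is good. A mutation of a good matrix is good, since a potential on its quiver without $2$-cycles can be mutated back.

Suppose that mutations of $(Q,W)$ lead to a reduced $(Q',W')$ with a $2$-cycle. Then $W'$ is Jacobi-finite and $\dim\Def(W')=n$. Let $a_\alpha$ and $b_\beta$ be the arrows in the two directions between the vertices of the $2$-cycle. Evaluate $W'$ on representations that are one-dimensional at these two vertices and zero elsewhere. This gives a series $f(a,b)$ of order at least $4$, invariant under $(a,b)\mapsto(ca,c^{-1}b)$.

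Consider the representation over $R$ with $a_1=b_1=s$ and all other arrows zero. The partial derivatives $f_{a_\alpha}$, $f_{b_\beta}$ at this point lie in $s^3R$, and $f_{a_1}=f_{b_1}$ by invariance. Therefore the representation satisfies the relations of
\[
W'_s=W'-\frac1s\Bigl(\sum_\alpha f_{a_\alpha}\,a_\alpha b_1+\sum_{\beta\neq1}f_{b_\beta}\,a_1b_\beta\Bigr).
\]
All powers of $a_1b_1$ have nonzero trace. By Lemma \ref{semi}, $W'_s$ is Jacobi-finite with $\dim\Def(W'_s)<n$. This is impossible, because the matrix of $Q'$ is good.
\end{proof}

\subsection{An obstruction to non-degeneracy.}
Along a sequence of mutations one transforms the standard basis $(c_i)$ of $\ZZ^{Q_0}$. Mutation at $v$ acts by
\begin{equation}\label{cvec}
c_v\mapsto-c_v,\qquad c_i\mapsto c_i+\max(\pm b_{iv},0)\,c_v\quad(i\neq v),
\end{equation}
with a sign determined by $c_v$. The sequence is \emph{reddening} if all final vectors $c_i$ are nonpositive.

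We use the theorem of Keller and Yang \cite{KY} in the form of \cite[Theorem 7.2]{BS}. Mutation at $v$ induces two equivalences of the finite-dimensional derived categories. They identify the modules over the new Jacobian algebra with the two tilts of the old module category at the simple module $S_v$. One tilt contains every module $M$ with $\Hom(S_v,M)=0$, and the other every module with $\Hom(M,S_v)=0$. The classes of the new simple modules are given by \eqref{cvec} with the two signs.

\begin{proposition}\label{brick}
Let $Q$ be a connected quiver without $2$-cycles, with at least two vertices and a reddening sequence. Let $W$ be non-degenerate. Then no finite-dimensional $J(W)$-module $M$ with $\operatorname{End}M=\kk$ has its dimension vector $\gamma$ in the kernel of the exchange matrix.
\end{proposition}

\begin{proof}
Suppose $M$ exists, and let $v$ be a vertex. Since $v$ is not isolated, $M\not\cong S_v$. One of $\Hom(S_v,M)$ and $\Hom(M,S_v)$ vanishes, since otherwise $M$ would have a nonzero non-invertible endomorphism. So $M$ corresponds to a module $M'$ over the mutated algebra with $\operatorname{End}M'=\kk$.

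The dimension vector of $M'$ lists the coordinates of $\gamma$ in the basis \eqref{cvec}, and lies in the kernel of the mutated matrix. The only coordinate that changes becomes $-\gamma_v+\sum_i\max(\pm b_{iv},0)\gamma_i$. It does not depend on the sign, because $\gamma$ is in the kernel. We can repeat this along the reddening sequence. Then $\gamma$ is a nonnegative combination of nonpositive vectors, which is absurd.
\end{proof}

\section{Reduction to standard potentials.}\label{reduction}

From now on $Q=Q_{\TT,m}$. Let $\YY\subset\VV$ be the space of formal linear combinations of powers of row cycles. The standard potentials form the affine space $W_0+\YY$. We give the derivation $P\dd_a$ the weight $w(P)-w(a)+1$, which is the weight of $P\,\dd_aW_0$. A derivation all of whose terms have weight greater than $1$ is unitriangular.

\subsection{The relations of $W_0$.}
Let $W_\triangle$ be the part of $W_0$ formed by the triangular faces. Let $J_0$ and $J_\triangle$ be the quotients of the \emph{uncompleted} path algebra by the cyclic derivatives of $W_0$ and $W_\triangle$.

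A path in $\bar\Delta$ whose ends are not corners defines an element of each algebra, as follows. If it meets a corner, the element is zero. Otherwise each boundary step is replaced by the parallel half-square of the adjacent triangle in the case of $J_0$, and by zero in the case of $J_\triangle$.

Given an edge vertex and an endpoint $p$ of its edge, let $\su$ and $\sv$ be the half-squares leading one row towards $p$ and one row away from $p$ along the edge. Let $\sr$ be the clockwise crossing of the next triangle along the row. A word in these letters that leaves rows $1,\dots,m$ is zero by convention.

\begin{lemma}\label{relations}
\begin{enumerate}[label=(\alph*)]
\item In both algebras, the element defined by a path in $\bar\Delta$ depends only on its source and on the numbers of letters $X,Y,Z$.
\item Counterclockwise paths in $\bar\Delta$ vanish in both algebras. So do all sufficiently long paths in $\bar\Delta$.
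\item In $J_0$ the letters $\su,\sv,\sr$ commute. Every path between edge vertices is zero or equals some $\su^\beta\sv^\gamma\sr^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that interchanging two adjacent distinct letters keeps a path in $\bar\Delta$. The two versions bound a rhombus whose diagonal is an arrow $a$ of $Q$, and their difference is a multiple of the relation of $a$. The arrow $a$ lies in a first row exactly when the rhombus contains a corner.

It remains to connect two paths with the same source and letters by interchanges. Each of the nonnegative coordinates $k-j$, $j$, $m+1-k$ is decreased by exactly one letter. Suppose the first path begins with $X$. Then $k-j\geq1$ at the source, and hence all along the part of the second path before its first $X$. So this $X$ can be moved to the front. The other letters are symmetric, and we conclude by induction.

(b) A path from $(k,k)$ to $(k',0)$ with $\alpha$ letters $X$ has the same letters as $Y^k(ZXY)^\alpha Z^{k'}$, which passes through $p$. A long path has many letters of each kind, so it too can be rearranged to pass through a corner.

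(c) On the entry side $\su=XY$ and $\sv=Z$. On the exit side $\su=Y$ and $\sv=ZX$. In row $k$ we have $\sr=X^k$. So the letters commute by (a). Again by (a), a returning visit equals a word in $\su,\sv$, and a clockwise visit equals such a word followed by $\sr$.

Consider two consecutive letters $\sr$, separated by a word in $\su,\sv$. If they lie in different triangles, they turn about the same puncture. If they lie in the same triangle, they combine with the word between them into a counterclockwise path, which is zero.
\end{proof}

\begin{lemma}\label{span}
For every cycle $C$ there is a finite combination $\xi_C$ of derivations of weight $w(C)$ such that $C-\xi_CW_0\in\YY$.
\end{lemma}

\begin{proof}
We compute in $J_0$ modulo commutators. A cycle without edge vertices has equally many letters $X,Y,Z$. Moving an $X$ to the front and rotating shifts its base point by $X$. So we may assume that the base point is an edge vertex.

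Then $C$ is zero or equals $\su^\beta\sv^\beta\sr^n$. If $\beta=0$, it is a power of a row cycle. If $\beta>0$, rotating the first $\su$ to the end and commuting it back gives the same word one row closer to the puncture. Repeating this gives zero. All relations used are homogeneous.
\end{proof}

We fix such a $\xi_C$ for each $C$, with $\xi_C=0$ for $C\in\YY$.

\subsection{Every admissible potential has a standard form.}
The graph $Q$ with its faces filled in is homotopy equivalent to $\SSS^\circ$. Since $H^2(\SSS^\circ,\kk^\times)=0$, every admissible potential can be normalized by rescaling arrows. The rescalings that fix $W_0$ are the $1$-cocycles. Such a cocycle multiplies all $L_p^{(k)}$ by a scalar $c_p$ depending only on $p$, and the tuples that occur are exactly those with
\begin{equation}\label{torus}
\prod_pc_p=1 .
\end{equation}

\begin{proposition}\label{standard}
Let $W$ be a normalized potential over a commutative $\kk$-algebra $R$. There is a unitriangular automorphism $\psi$ such that $\psi(W)$ is standard. It can be chosen compatibly with base change, and equal to the identity when $W$ is standard.
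\end{proposition}

\begin{proof}
Long cycles can have negative weight, so we cannot induct on $w$ at once. We proceed in two steps.

\emph{Step 1: removing counterclockwise visits.} Put $w'=(1-\varepsilon)\,\mathrm{length}/3+\varepsilon w$, with a rational $\varepsilon>0$ so small that every arrow has $w'>\frac14$. Cycles of length $3$ are chordless, so they are triangular faces or cycles $L_p^{(1)}$. Hence $W_\triangle$ has $w'=1$, and all terms of $W-W_\triangle$ have $w'>1$.

Let $C$ be a cycle of length at least $4$ with a counterclockwise visit. By Lemma \ref{relations}(b), $C=\zeta_CW_\triangle$ for a finite combination $\zeta_C$ of derivations, which we fix once and for all. We can take it homogeneous for length and for $w$, so it is unitriangular.

Take the cycles of this kind that occur in $W$ with the least value of $w'$, and let $c_C$ be their coefficients. The substitution $a\mapsto a-\sum c_C\zeta_C(a)$ removes them, and all its other effects have larger $w'$. Since $w'$ is positive on arrows, the product of these substitutions converges.

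By Lemma \ref{weight}(b) we may now assume that all terms of $W-W_0$ have $w>1$, and that only finitely many have weight below any given bound.

\emph{Step 2: removing the other cycles.} Take the cycles outside $\YY$ that occur in $W-W_0$ with the least weight $n>1$. Apply the substitution $a\mapsto a-\sum c_C\xi_C(a)$. It replaces them by an element of $\YY$, and all its other effects have weight greater than $n$. There are still only finitely many terms below any given weight.

The weights of arrows are bounded, so a path of large weight is long. Hence the product of these substitutions converges as well, and the limit lies in $W_0+\YY$.

Both steps are given by fixed formulas in the coefficients, and neither changes a standard potential.
\end{proof}

\section{Invariants of the action of the group of right-equivalences.}\label{invariants}

Fix $\xx$ and put $W=W_\xx$. In the first three subsections the coefficients may lie in any commutative $\kk$-algebra. We shall need $\kk$ and $\kk[s]$.

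\subsection{Hamiltonians.}
Let $\mathcal E=\prod_p\kk((t))^m$. We identify $\YY$ with $\prod_p(t\kk[[t]])^m\subset\mathcal E$ by
\[
y\longmapsto\sum_{p,k}(y_{p,k}-y_{p,k-1})\big|_{t=L_p^{(k)}},\qquad y_{p,0}=0 .
\]
Thus $W_\xx=W_0+I\xx$. The cycle $(L_p^{(k)})^n$ has $p$-component $y_{p,i}=t^n$ for $i\geq k$ and $y_{p,i}=0$ for $i<k$.

Let $\MM=\bigoplus_p\bigoplus_{b=1}^m\kk((t))\,x^b$, and define
\[
\ev:\MM\to\mathcal E,\qquad \ev(H)_{p,i}=H_p(t,x_{p,i}).
\]
Let $\fH\subset\MM$ consist of the elements with no negative powers of $t$ and with $\sum_pH_p(0,x)=0$. The \emph{linear terms} of $H$ are the multiples of $t^0x^1$ in the $H_p$.

Let $G$ lie in $\kk((t))[x]$ or $\kk[[t,x]]$. Take its remainder modulo $F_p=\prod_{i=0}^m(x-x_{p,i})$, drop the term free of $x$, and place the result in the $p$-component. We denote this element of $\MM$ by $[G]_p$. Its evaluation has entries $G(t,x_{p,i})-G(t,0)$.

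The \emph{order} of $G$ is the least $n+b$ among its monomials $t^nx^b$. The polynomial $F_p$ has order $m+1$ and equals $x^{m+1}$ modulo $t$. So division by $F_p$ does not lower the order, and we obtain:
\begin{align}
&[G]_p\in\fH &&\text{if $G$ has order at least $m+1$, or $G\in t\kk[[t]][x]$;}\label{H1}\\
&[G]_p\equiv[x^n]_{p_0}\bmod\fH &&\text{if $G\in\kk[[t]][x]$ and $G(0,x)=x^n$.}\label{H2}
\end{align}

\subsection{A trace on the Jacobian algebra.}
For a cycle $C$ in $Q_p$ define
\[
\phi_p(C)=t^{r(C)}\prod(x-x_{p,k}),
\]
with one factor for each inward arrow of $C$, where $k$ is the strip of that arrow. This has order $N(C)+r(C)$. We use the same formula for the cycles of Lemma \ref{estimates}(c), whatever their winding number.

If $a$ is a row arrow of $p$ and $P\subset Q_p$ is parallel to $a$, define $\phi_p(P,a)$ in the same way from the closed walk $Pa^{-1}$. Let $a$ lie in row $k$. Apply $\phi_p$ to the terms of $P\,\dd_aW$ coming from the black face, the white face and the powers of the row cycle. The three results are
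\begin{equation}\label{three}
\phi_p(P,a)(x-x_{p,k}),\qquad-\phi_p(P,a)(x-x_{p,k-1}),\qquad\phi_p(P,a)(x_{p,k}-x_{p,k-1}).
\end{equation}
Their sum is zero if $k>1$. If $k=1$ the middle term is absent, and the sum is $x\,\phi_p(P,a)$.

If instead $a\in Q_p$ is not a row arrow of $p$, its two faces lie in the same strip. The two face terms of $P\,\dd_aW$ then cancel under $\phi_p$, and the remaining terms are not in $Q_p$.

We define three linear maps $\Phi':\VV\to\mathcal E$, $\Psi':\fg\to\MM$ and $\Xi:\VV\to\MM$.
\begin{itemize}
\item If $C\not\subset Q_p$, the $p$-component of $\Phi'(C)$ is zero. Otherwise choose a row $k$ met by $C$. Put $\Phi'(C)_{p,i}=\phi_p(C)(t,x_{p,i})$ for $i\geq k$, and $\Phi'(C)_{p,i}=0$ for $i<k$. The choice does not matter, because a cycle meeting rows $k<k'$ has the factors $x-x_{p,i}$ for $k\leq i<k'$.
\item $\Psi'(P\dd_a)=[x\,\phi_p(P,a)]_p$ if $a$ lies in row $1$ of $p$ and $P\subset Q_p$. Otherwise $\Psi'(P\dd_a)=0$.
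\item $\Xi(C)=[x^{w(C)}]_{p_0}$ if $C$ is contractible. If $C\subset Q_p$ and $r(C)<0$, then $\Xi(C)=[\phi_p(C)]_p$; such a $p$ is unique. Otherwise $\Xi(C)=0$.
\end{itemize}
By Lemma \ref{estimates}(a),(b), the orders of these values tend to infinity with the length. So the maps extend continuously to infinite sums. Put
\[
\Phi=\Phi'-\ev\circ\,\Xi,\qquad\Psi(\xi)=\Psi'(\xi)-\Xi(\xi W).
\]

\begin{proposition}\label{trace}
The map $\Phi$ is the identity on $\YY$. For every $\xi\in\fg$,
\[
\Psi(\xi)\in\fH\qquad\text{and}\qquad\Phi(\xi W)=\ev\Psi(\xi).
\]
If $\xi$ is unitriangular, then $\Psi(\xi)$ has no linear terms.
\end{proposition}

\begin{proof}
The first assertion follows from the definitions. For the others we may take $\xi=P\dd_a$, with $a$ in row $k$ of a puncture $q$.

\emph{The identity.} We must show that $\Phi'(\xi W)=\ev\Psi'(\xi)$. In a component $p$ with $P\not\subset Q_p$ both sides vanish. If $P\subset Q_p$ and $p\neq q$, the face terms cancel as noted above. If $P\subset Q_q$, we use \eqref{three}, computing $\Phi'$ with row $k$. The only term that can lie outside $Q_q$ is the black one, when $k=m$. It vanishes at $x=x_{q,m}$, which is the only evaluation involved.

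\emph{The inclusion $\Psi(\xi)\in\fH$ when $P\subset Q_q$.} By \eqref{three} it suffices to prove that $\Xi(C)\equiv[\phi_q(C)]_q$ modulo $\fH$ for each term $C$ of $\xi W$. If $r(C)=0$, then $C$ is contractible with $w(C)=N(C)$, and \eqref{H2} applies. If $r(C)\neq0$, then $P$ lies in no other patch. For $r(C)>0$ we get $\Xi(C)=0$, and \eqref{H1} applies. For $r(C)<0$ and $C\subset Q_q$ the two sides are equal. In the remaining case, $C$ is the black term with $k=m$ and $r(C)<0$. Then $\Xi(C)=0$, and \eqref{H1} applies by Lemma \ref{estimates}(c).

\emph{The inclusion when $P\not\subset Q_q$.} Now $\Psi'(\xi)=0$. The terms coming from powers of $L_q^{(k)}$ lie in no patch, and neither does the black term if $k=1$. So $\Xi$ vanishes on such a term unless it is contractible. In that case its value lies in $\fH$ by Lemma \ref{estimates}(d) and \eqref{H1}. If $k>1$, the two face terms are homotopic and have the same weight. If one of them lies in a patch $Q_p$, so does the other, with the same $\phi_p$. Hence they cancel under $\Xi$.

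\emph{Linear terms.} In a component $p\neq p_0$, the values of $\Xi$ have order at least $2$ by Lemma \ref{estimates}(b). The polynomial $x\,\phi_p(P,a)$ has the same order $N+r$ as the cycle $P\,\dd_aB$, where $B$ is the black face of $a$. By the same lemma this order is $1$ only if $N=1$ and $r=0$, that is, only if $P=a$. So for unitriangular $\xi$ there is no linear term at any $p\neq p_0$. The condition defining $\fH$ then excludes one at $p_0$.
\end{proof}

\subsection{The tangent space to an equivalence class.}

\begin{lemma}\label{cocycles}
Let $\xx=0$ and $1\leq b\leq m$. Let $H=[t^nx^b]_p$ with $n\geq1$, or let $H=[x^b]_p-[x^b]_q$ for an edge $pq$. Then there is a finite $\xi$ with $\xi W_0=0$ and $\Psi(\xi)=H$.
\end{lemma}

\begin{proof}
Choose an edge $pq$ in the first case, and put $n=0$ in the second. Regard $pq$ as the entry side of a triangle at $p$. Let $B$ and $B'$ be the black faces $XZY$ based at $(1,0)$ and $(m,0)$. They contain arrows $a$ in row $1$ of $p$ and $a'$ in row $1$ of $q$ respectively. Write
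\[
(L_p^{(1)})^nB^b=P\,\dd_aW_0,\qquad(L_p^{(m)})^nB'^{\,b}=P'\,\dd_{a'}W_0 .
\]
Then $\Psi'(P\dd_a)=[t^nx^b]_p$. Also $\Psi'(P'\dd_{a'})=[x^b]_q$ if $n=0$. If $n\geq1$, then $P'\not\subset Q_q$ and $\Psi'(P'\dd_{a'})=0$.

We connect these two cycles by rotations and by interchanges that avoid the corners. One interchange turns $B$ into $\sv\su$, and one turns $B'$ into $\su\sv$. For $k<m$, commuting a letter $\sv$ past the letters $\sr$ and rotating turns $\sr^{l}(\sv\su)^b$ in row $k$ into $\sr^l(\su\sv)^b$ in row $k+1$. In rows $2,\dots,m-1$ we have $\su\sv=\sv\su$ without meeting a corner.

So the difference of the two cycles is $\xi'W_0$, where $\xi'$ involves no $\dd_c$ with $c$ in a first row. In particular $\Psi'(\xi')=0$. Take $\xi=P\dd_a-P'\dd_{a'}-\xi'$.
\end{proof}

\begin{proposition}\label{tangent}
For every $H\in\fH$ there is $\xi\in\fg$ with $\xi W=\ev H$. It can be chosen unitriangular if $H$ has no linear terms. Over $\kk$ we have $\Def(W)\cong\YY/\ev\fH$.
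\end{proposition}

\begin{proof}
In the $p$-component of $\MM$ give $x$ weight $1$ and $t$ weight $w_p>1$. Consider
\[
\Lambda_\xx:\fg\to(\VV/\YY)\oplus\fH,\qquad\xi\mapsto(\xi W_\xx,\ \Psi(\xi)).
\]
By \eqref{wN}, $\Lambda_0$ preserves weights. The map $\Lambda_\xx-\Lambda_0$ raises them strictly, and produces from each $P\dd_a$ only finitely many terms below any given weight. This is because $W_\xx-W_0$ and the $x_{p,i}$ have only terms of weight greater than $1$.

The elements in Lemma \ref{cocycles} span each weight space of $\fH$, since $\TT$ is connected. Together with Lemma \ref{span}, this shows that every homogeneous finite sum in the target is $\Lambda_0$ of a finite sum of the same weight. Successive approximation now solves $\Lambda_\xx(\xi)=z$ whenever $z$ has finitely many terms below any given weight. The solution has no terms of weight less than the least weight in $z$.

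Take $z=(0,H)$. Then $\xi W\in\YY$, so $\xi W=\Phi(\xi W)=\ev H$. If $H$ has no linear terms, all its weights exceed $1$, and $\xi$ is unitriangular.

Taking $z=(C,0)$ shows that $\YY+\fg W$ contains every cycle. This subspace is closed, so it is $\VV$. Finally, if $\xi W\in\YY$, then $\xi W=\ev\Psi(\xi)$. Hence $\YY\cap\fg W=\ev\fH$.
\end{proof}

\subsection{Proof of Theorem \ref{class}.}
The first assertion is Proposition \ref{standard}. Every right-equivalence is a rescaling of arrows followed by a unitriangular automorphism. If it relates two standard potentials, the rescaling fixes $W_0$, because faces are chordless. By \eqref{torus}, such rescalings act on $\xx$ exactly as the linear elements $(t,x)\mapsto(c_pt,x)$ of $\HH$. It remains to compare unitriangular automorphisms with the subgroup $\HH^{\mathrm{un}}\subset\HH$ of elements tangent to the identity.

An automorphism $\sigma$ tangent to the identity is the exponential of a vector field of order at least $2$. This field is tangent to both axes and preserves $dx\wedge dt/t$. Its contraction with the form is closed and has no pole, hence is exact. So the field is
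\[
tH_t\,\dd_x-tH_x\,\dd_t,\qquad H\in x\cdot(t,x)\,\kk[[t,x]],
\]
and $\kappa(\sigma)=\exp(-H_x(0,x))$. Thus the Lie algebra $\mathfrak h$ of $\HH^{\mathrm{un}}$ consists of the tuples $(H_p)$ of such series with $\sum_pH_p(0,x)=0$. The map $H\mapsto[H]=\sum_p[H_p]_p$ sends $\mathfrak h$ to the elements of $\fH$ without linear terms. Conversely, these elements lie in $\mathfrak h$ when viewed as polynomials.

The flow of $H$ moves the branches according to
\begin{equation}\label{flow}
\dd_sx_{p,i}=t\frac{d}{dt}H_p\bigl(t,x_{p,i}(t)\bigr),\qquad\text{that is,}\qquad\dd_sW_{\xx_s}=\ev[H],
\end{equation}
where $\ev$ and $[\ \cdot\ ]$ are taken at $\xx_s$. All differential equations below have coefficients in $\kk[s]$ and are triangular with respect to length or order. They therefore have unique solutions, with coefficients in $\kk[s]$.

Suppose that $\xx'=\xx_1$, where $\xx_s$ is the flow of $H\in\mathfrak h$ starting at $\xx$. Proposition \ref{tangent} over $\kk[s]$ gives a unitriangular $\xi_s$ with $\dd_sW_{\xx_s}=\xi_sW_{\xx_s}$. Solve $\dd_s\varphi_s=\xi_s\varphi_s$ with $\varphi_0=\mathrm{id}$. Then $\varphi_s(W_\xx)=W_{\xx_s}$, so $W_\xx$ and $W_{\xx'}$ are right-equivalent.

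Conversely, let $W_{\xx'}=\exp(\xi)W_\xx$ with $\xi$ unitriangular. Apply Proposition \ref{standard} over $\kk[s]$ to $\exp(s\xi)W_\xx$. We get a family $\varphi_s$ of unitriangular automorphisms with $\varphi_s(W_\xx)=W_{\xx_s}$. The procedure does not change standard potentials, so $\xx_0=\xx$ and $\xx_1=\xx'$. With $\zeta_s=(\dd_s\varphi_s)\varphi_s^{-1}$ we have $\dd_sW_{\xx_s}=\zeta_sW_{\xx_s}\in\YY$. Proposition \ref{trace} at $\xx_s$ gives
\[
\dd_sW_{\xx_s}=\ev H_s,\qquad H_s=\Psi(\zeta_s)\in\mathfrak h .
\]
Integrate the time-dependent vector field of $H_s$ to a family $\sigma_s\in\HH^{\mathrm{un}}$. Both $\sigma_s\xx$ and $\xx_s$ solve \eqref{flow}, so $\xx'=\sigma_1\xx$. \qed

\section{Space of non-degenerate potentials on $Q_{\TT,m}$.}\label{final}

\subsection{Proof of Theorem \ref{def}.}
In the $p$-component, $\ev$ is given by the matrix $(x_{p,i}^{\,b})_{1\leq i,b\leq m}$ over $\kk[[t]]$. Its determinant is $\prod_{0\leq i<j\leq m}(x_{p,j}-x_{p,i})$, which has order $\delta_p$. If some determinant vanishes, then $\YY/\ev\fH$ is infinite-dimensional.

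Otherwise $\ev$ is injective, and the image of $\bigoplus_b\kk[[t]]x^b$ has codimension $\delta_p-m$ in $(t\kk[[t]])^m$. The condition $\sum_pH_p(0,x)=0$ adds $m$ to the total codimension. Proposition \ref{tangent} now gives the formula for $\dim\Def(W_\xx)$.

If $J=J(W_\xx)$ is finite-dimensional, so is $\Def(W_\xx)$. Conversely, assume that $\Def(W_\xx)$ is finite-dimensional. Let $e$ be the sum of the idempotents of the edge vertices, and let $l$ be a common multiple of the valences. Let $T$ be the sum of the closed paths $\sr^l$, taken over all edge vertices and both endpoints of their edges. It is homogeneous for $w$.

By Lemma \ref{relations}, right multiplication by $T$ in $J_0$ sends $\su^\beta\sv^\gamma\sr^n$ to $\su^\beta\sv^\gamma\sr^{n+l}$ for $n\geq1$. This word vanishes if $\beta>m$ or $\gamma>m$, and long paths inside a triangle vanish too. So $J_0e$ is a finitely generated right $\kk[T]$-module with homogeneous generators. By successive approximation in the weight, every path in $Je$ is a $\kk[[T]]$-linear combination of the same generators. These combinations form a closed subspace, so $Je$ is a finitely generated right $\kk[[T]]$-module.

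Suppose that $Je$ is infinite-dimensional. Its quotient $M$ by the $T$-torsion is then a nonzero free $\kk[[T]]$-module, on which $J$ acts from the left. The trace of this action is a map $\operatorname{tr}:J\to\kk[[T]]$ that kills commutators. It is continuous, because each $M/MT^n$ is finite-dimensional and hence nilpotent. So it induces a map on $\Def(W_\xx)$.

Left multiplication by $T$ is not nilpotent on $M$. Indeed $T^ne=eT^n$, and $e$ generates $M\neq0$ over $J$. In characteristic zero it follows that $\operatorname{tr}(T^n)\neq0$ for infinitely many $n$. These series tend to zero, so they span an infinite-dimensional space. This is a contradiction.

Thus $Je$ is finite-dimensional, and all long paths ending at edge vertices vanish in $J$. On the subquiver without edge vertices, $W_\xx$ and $W_0$ agree. So Lemma \ref{relations}(b) shows that all long paths lie in the closure of $JeJ$. Together these two facts show that the radical of $J$ is nilpotent. \qed

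\subsection{Proof of Theorem \ref{main}(b).}
By Theorem \ref{class} we must describe the $\HH$-orbits of collections $\xx$ with distinct slopes. The linear elements of $\HH$ allow us to arrange $\lambda_{p,1}=1$ for $p\neq p_0$, and only the identity preserves this condition. So we fix the slopes and consider $\HH^{\mathrm{un}}$.

Let $H\in\mathfrak h$ have lowest terms $\sum_{b=1}^nh_{p,b}\,t^{n-b}x^b$ of degree $n\geq2$. The only constraint on them is $\sum_ph_{p,n}=0$. By \eqref{flow}, the time-one flow changes $x_{p,i}$ by
\begin{equation}\label{vandermonde}
n\,t^n\sum_{b=1}^nh_{p,b}\lambda_{p,i}^{\,b}+O(t^{n+1}).
\end{equation}
The numbers $\lambda_{p,1},\dots,\lambda_{p,m}$ are distinct and nonzero. For $p\neq p_0$ we can therefore remove the coefficient of $t^n$ from $x_{p,i}$ for all $i\leq\min(n,m)$. This determines $h_{p_0,n}$. We can still remove that coefficient from $x_{p_0,i}$ for all $i\leq\min(n-1,m)$. Doing this for $n=2,3,\dots$ gives the normal form.

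Suppose that the time-one flow of $H\neq0$ relates two normal forms, and let $n$ be its lowest degree. If $n\leq m$, the sums in \eqref{vandermonde} vanish for $i\leq n$ when $p\neq p_0$. So $h_{p,b}=0$ for all $p\neq p_0$, and hence $h_{p_0,n}=0$. The vanishing at $p_0$ for $i\leq n-1$ then gives $h_{p_0,b}=0$ for all $b$, a contradiction. Therefore $n>m$, and the two normal forms agree modulo $t^{m+1}$. They are polynomials of degree at most $m$, so they coincide.

The slopes range over $\kk^\times\times M_{0,m+2}(\kk)^d$. There are $\binom{m-1}2$ further coefficients at each $p\neq p_0$, and $\binom m2=\binom{m-1}2+m-1$ at $p_0$. \qed

\subsection{Proof of Theorem \ref{main}(a).}
We have $\delta_p\geq\binom{m+1}2$, with equality exactly when the slopes at $p$ are distinct. By Theorems \ref{class} and \ref{def}, every admissible potential has $\dim\Def\geq d\binom m2+m$, and (ii) implies (iii).

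Let $W$ be any Jacobi-finite potential over an extension field $K$ of $\kk$. Then $W+sW_0$ is admissible over $K((s))$. By Lemma \ref{semi} the same lower bound holds for $W$. So (iii) implies (i) by Proposition \ref{criterion}.

It remains to show that (i) implies (ii). A non-degenerate potential contains every chordless cycle \cite[Proposition 2.4]{GLS}. (The proof there restricts to the cycle and mutates it down to a $2$-cycle, which works over any field.) So we may take $W=W_\xx$. Suppose that $\lambda_{p,i}=\lambda_{p,i'}$ with $i<i'$, and write $x_k$ for $x_{p,k}$.

In one triangle at $p$, mark the arrows between the lines $j=0$ and $j=1$. These are one arrow $X$ in each row and one arrow $Y$ in each strip. Place $\kk[[t]]$ at the vertices of rows $i+1,\dots,i'$ of $p$, and zero elsewhere. Let the arrows between these vertices act as follows:
\begin{itemize}
\item a marked row arrow acts by $t$, and the other row arrows and the outward arrows act by $1$;
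\item an inward arrow in strip $k$ acts by $(x_i-x_k)/t$ if it is marked, and by $x_i-x_k$ otherwise.
\end{itemize}
A cycle $C$ in these rows acts by $\phi_p(C)(t,x_i)$. This is divisible by $t$, since $N+r\geq1$ by Lemma \ref{estimates}(b).

Only the relations of arrows within these rows need to be checked. If $a$ is not a row arrow of $p$, its two face terms cancel and its other terms act by zero. Let $a$ lie in row $k$, and compare with \eqref{three} at $x=x_i$. For $k=i+1$ the white term is missing, but its value there is zero anyway. For $k=i'$ the black term is missing. Hence $a\,\dd_aW$ acts by zero for $k<i'$, and by $x_{i'}-x_i\in t^2\kk[[t]]$ for $k=i'$. Since $a$ acts by $1$ or $t$, all relations hold modulo $t$.

Setting $t=0$ gives a nilpotent $J(W)$-module $M$. Its vertex spaces have dimension at most one, and its nonzero arrows connect its support. So $\operatorname{End}M=\kk$.

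The dimension vector of $M$ is a sum of indicator vectors of rows, and each of these lies in the kernel of the exchange matrix. Indeed, a vertex of row $k$ has one incoming and one outgoing arrow within the row. A vertex of an adjacent row has as many arrows to row $k$ as from it, as one reads off from the black faces. No other vertex is adjacent to row $k$.

Finally, Goncharov and Shen proved that $Q_{\TT,m}$ has a reddening sequence, in their terms a cluster DT-transformation, whenever $g+d\geq3$ and $d>1$ \cite[Theorem 1.3]{GS}. The existence of $M$ therefore contradicts Proposition \ref{brick}. Hence $W$ is strongly generic. \qed

\end{document}
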